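\documentclass[pra,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Diffusion with a Time-dependent Field under the Memory Integral:\\
an Exact Stochastic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diffusion equation in which a space- and time-dependent force stands
under the memory integral was obtained by weak-field and closure arguments.
For subdiffusion it has been argued that it describes no physical stochastic
process. We derive this equation exactly, for fields of any strength, from
the motion of a particle which lays down a track under the action of the
current field and retracts along it. The retraction is governed by a random
clock that does not depend on the field. We prove that such a clock exists if
and only if the memory kernel is nonincreasing and the reciprocal of its
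Laplace transform is a Bernstein function. For the fractional Fokker-Planck
equation of every order $0<\alpha<1$ we obtain continuous trajectories. The
construction also yields, without approximation, the multiplicative master
equation with two times and the kinetic equation with stop-move collisions.
\end{abstract}

\maketitle

\section{Introduction}

Transport in disordered solids, polymers and living cells is often slower
than ordinary diffusion, with a mean square displacement that grows as
$t^\alpha$, $\alpha<1$. Continuous time random walks (CTRW) explain this by
long trapping events and lead to diffusion equations with a memory kernel
$\chi(t)$ [1]. In a static field the choice
$\chi(t)=t^{\alpha-1}/\Gamma(\alpha)$ gives the fractional Fokker-Planck
equation [2]. A force that varies in time does not commute with the memory
integral, and one has to decide where it belongs.

Starting from a master equation with two times [3], Trigger, van Heijst,
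Petrov and Schram [4] put the force under the integral. Their equation,
integrated once in time, is
\begin{equation}
f(x,t)=f(x,0)+\int_0^t d\tau\,\chi(t-\tau)
\left[D\Delta f(x,\tau)-b\nabla\cdot\big(F(x,\tau)f(x,\tau)\big)\right].
\label{inside}
\end{equation}
It was obtained by linearization in the field. Its structure was supported in
[4] by hydrodynamic and kinetic calculations, which involve either a further
linearization or a closure assumption on the velocity distribution.

For trapped particles the other order is now established [5-8]:
\begin{equation}
\frac{\partial f}{\partial t}=D\Delta \tilde f-b\nabla\cdot\big(F(x,t)\tilde f\big),
\qquad
\tilde f=\frac{\partial}{\partial t}\int_0^t d\tau\,\chi(t-\tau)f(x,\tau).
\label{outside}
\end{equation}
Heinsalu, Patriarca, Goychuk and H\"anggi [9] argued that the fractional form
of Eq.~(\ref{inside}) ``does not correspond to a physical stochastic
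process'', and described its connection to a known process as open to
question. They pointed out that a force varies in real time and cannot be
referred to a random operational time. Eule and Friedrich reached the same
negative conclusion [10], and it is still quoted in the recent mathematical
literature [11].

Several partial interpretations are known. Henry, Langlands and Straka [7]
identified the fractional form of Eq.~(\ref{inside}) as an equation for the
loss flux of a CTRW, rather than for the distribution of the walker.
Kolokoltsov [12] represented the solutions of such equations by a
chronological Feynman-Kac formula. There a subordinator is run backwards from
the moment of observation, so that each $t$ requires a separate random
experiment. For time-independent generators, processes other than the CTRW
limit are known to give the same one-time distributions [13,14]. Finally,
Boyer and Romo-Cruz [15] found an exact master equation with memory for a
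field-free walker that jumps to its earlier positions. To our knowledge,
Eq.~(\ref{inside}) with a singular kernel has not been derived from the
motion of one particle that feels the field in real time.

The purpose of this paper is to give such a derivation. The particle advances
as an ordinary diffusing particle and undoes its steps, the most recent ones
first. In Sec.~IV we show that its distribution obeys Eq.~(\ref{inside})
exactly. In Sec.~V we determine all kernels that this mechanism can produce.
In Sec.~VI we show that the fractional equation of any order is realized with
continuous trajectories, and Sec.~VII treats the stop-move kinetic equation
of [4].

The idea of a path that is erased and regrown at its tip is that of Le Gall's
Brownian snake [16]. Our clocks are modelled on the height processes of
L\'evy trees [17], which in the stable case correspond to $\alpha\le1/2$. The
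factorization used in Sec.~V is familiar from the ladder times of random
walks [18], and the example in Sec.~VII uses Mandelbrot's random cutouts
[19]. The new elements are the coupling to a field in real time, the
construction of a clock for every possible kernel, and the continuous
realization for all $\alpha$.

\section{Generalized diffusion equation}

Let us first specify the motion without memory. Let $\Lambda(\ell)$ be a
L\'evy process in $\mathbb{R}^d$ with generator $G$, and let $X_0$ be an
independent initial point with distribution $f_0$. The drift $a(x,\tau)$ is a
Borel function which, on each interval $0\le\tau\le T$, satisfies
$|a(0,\tau)|\le K$ and $|a(x,\tau)-a(x',\tau)|\le K|x-x'|$ for some $K$. It
need not be weak, slow or continuous in time. For a given Borel function
$\theta$ with values in $[0,T]$, the equation
\begin{equation}
Y(\ell)=X_0+\int_0^\ell a\big(Y(\ell'),\theta(\ell')\big)\,d\ell'+\Lambda(\ell)
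\label{track}
\end{equation}
has a unique solution for each path of $\Lambda$. We call $Y$ the track and
$\ell$ the length along it. Put $A_\tau=G+a(\cdot,\tau)\cdot\nabla$. Only
three properties of the track will be used.

(T1) On $[0,\ell]$ it is determined by $X_0$, the noise on $[0,\ell]$ and
$\theta$ on $[0,\ell)$.

(T2) For smooth $\varphi$ of compact support, $A_\tau\varphi$ is bounded
uniformly in $\tau\le T$, and by It\^o's formula
\[
\E\varphi(Y(L))=\E\varphi(X_0)+
\int_0^L\E\,(A_{\theta(\ell)}\varphi)(Y(\ell))\,d\ell .
\]

(T3) If $\ell,\ell'\le M$ and $|\ell-\ell'|\le\varepsilon$, then
$\E\big[1\wedge|Y(\ell)-Y(\ell')|\big]\le\omega_M(\varepsilon)$, where
$\omega_M$ does not depend on $\theta$ and $\omega_M(0+)=0$.

Here $\wedge$ denotes the minimum. Property (T3) holds because Gronwall's
inequality bounds $|Y|$ on $[0,M]$ by
$(|X_0|+KM+\sup_{[0,M]}|\Lambda|)e^{KM}$, whatever $\theta$ is.

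The equation to be derived for the distribution $f_t$ of the particle is
\begin{equation}
\langle f_t,\varphi\rangle=\langle f_0,\varphi\rangle+
\int_0^t d\tau\,\chi(t-\tau)\langle f_\tau,A_\tau\varphi\rangle ,
\qquad \langle f,\varphi\rangle\equiv\int\varphi\,df .
\label{weak}
\end{equation}
For $a=bF$ and $\Lambda=\sqrt{2D}\,B$, with $B$ a Brownian motion, this is
the weak form of Eq.~(\ref{inside}). Other choices of $\Lambda$ give jumps
with long tails. A jump process with Borel rates $\tilde W(x',x,\theta(\ell))$
and total rate at most $\lambda$ also satisfies (T1)--(T3), with
$\omega_M(\varepsilon)=\lambda\varepsilon$. Its noise is a compound Poisson
process of rate $\lambda$ whose uniform marks select the jumps. In that case
Eq.~(\ref{weak}) is the two-time master equation of [3,4] with the
multiplicative kernel $\tilde W(x',x,\tau)\chi(t-\tau)$.

We recall some standard facts [20,21]. A Bernstein function has the form
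\begin{equation}
\Phi(z)=\kappa+cz+\int_{(0,\infty)}(1-e^{-zu})\,\Pi(du),
\qquad \kappa,c\ge0,\quad \Pi\ge0 .
\label{bernstein}
\end{equation}
Finite pointwise limits of Bernstein functions are Bernstein functions. Each
$\Phi$ defines a subordinator $\sigma_\ell$, sent to $\infty$ at rate
$\kappa$, by $\E e^{-z\sigma_\ell}=e^{-\ell\Phi(z)}$. If $\Phi$ is unbounded,
the inverse process $J_u=\inf\{\ell:\sigma_\ell>u\}$ is continuous and
$J_0=0$.

We call a nonzero, locally integrable kernel $\chi\ge0$ \emph{admissible} if
\begin{equation}
\chi\ \text{is nonincreasing and}\ \Phi=1/\hat\chi\ \text{is a Bernstein function},
\label{admissible}
\end{equation}
where the hat denotes the Laplace transform. Kernels that agree almost
everywhere are identified. For an admissible kernel $\Phi$ is unbounded, and
\[
\Phi^*(z)\equiv\frac{z}{\Phi(z)}=\chi(\infty)+\int(1-e^{-zu})\,(-d\chi(u))
\]
is a Bernstein function too. In the terminology of [20], $\Phi$ is special.
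Comparison of Laplace transforms gives
\begin{equation}
\int_0^\infty\Prob(\sigma_\ell\in du)\,d\ell=\chi(u)\,du,
\qquad \E J_u=U(u)\equiv\int_0^u\chi(\tau)\,d\tau .
\label{potential}
\end{equation}
Every nonzero, locally integrable, completely monotone kernel is admissible,
since the reciprocal of a nonzero Stieltjes function is a complete Bernstein
function, and conversely [20, Ch.~7]. This includes the power laws with
$0<\alpha\le1$, their tempered versions and their mixtures.

For an admissible kernel, $D>0$ and bounded $F$, Eq.~(\ref{inside}) has at
most one weak solution among measurable families of signed measures whose
total variation $\|f_t\|$ is locally bounded. Indeed, let $w_t$ be the
difference of two solutions. By a cutoff we may take $\varphi=e^{ik\cdot x}$
in Eq.~(\ref{weak}). The resulting scalar Volterra equation is solved with
the help of
$\hat\chi/(1+Dk^2\hat\chi)=\int_0^\infty e^{-\ell(Dk^2+\Phi)}d\ell$:
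\[
\langle w_t,e^{ik\cdot x}\rangle=\int_0^\infty d\ell\,e^{-Dk^2\ell}\,
\E\Big[\big\langle w_{t-\sigma_\ell},\,
ibk\cdot F(x,t-\sigma_\ell)e^{ik\cdot x}\big\rangle;\ \sigma_\ell\le t\Big].
\]
The gradient of the heat kernel has $L^1$ norm at most $C(D\ell)^{-1/2}$.
After Fourier inversion, the quantity $N_z=\sup_{t\le T}e^{-zt}\|w_t\|$
therefore obeys
\[
N_z\le C|b|\sup|F|\,\sqrt{\pi/(D\Phi(z))}\;N_z .
\]
For large $z$ this forces $N_z=0$.

\section{Retraction clocks}

Let the particle sit at the tip of a track which can grow and shrink only at
that tip. For $0\le s\le t$, denote by $m(s,t)$ the length of the part of the
track that was laid before the moment $s$ and is still present at the moment
$t$. Put
\begin{equation}
H_t=m(t,t),\qquad h(s,t)=H_t-m(s,t),\qquad e(s,t)=H_s-m(s,t).
\label{he}
\end{equation}
Thus $H_t$ is the total length. Between $s$ and $t$ a piece of length
$e(s,t)$ is erased and replaced by a new piece of length $h(s,t)$.

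A \emph{retraction clock} is a family of nonnegative integrable random
variables $m(s,t)$, not all zero, with the following properties.

(C1) For $r\le s\le t$, almost surely $m(0,t)=0$ and
$m(r,t)=m(r,s)\wedge m(s,t)$.

(C2) For each $s$ the family $\{h(s+u,s+v)\}_{0\le u\le v}$ has the law of
$\{h(u,v)\}$ and is independent of the past
$\mathcal F_s=\sigma\{m(u,v):v\le s\}$.

(C3) For each $t$ the function $s\mapsto m(s,t)$ is continuous and
nondecreasing.

Condition (C1) says that the youngest part is erased first. By (C2) the
growth and survival of new track do not depend on the past. By (C3) no piece
of positive length is laid in one instant. Ordinary diffusion corresponds to
$m(s,t)=s$.

Put $U(t)=\E H_t$. By (C2),
\begin{equation}
\begin{gathered}
\E h(s,t)=U(t-s),\qquad \E m(s,t)=U(t)-U(t-s),\\
\E e(s,t)=U(t-s)-U(t)+U(s).
\end{gathered}
\label{means}
\end{equation}
By (C3), $U$ is continuous and nondecreasing, with $U(0)=0$. By (C1),
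$m(s,t)$ does not increase with $t$, and neither does
$m(s,t)-m(r,t)=\max\{m(s,t)-m(r,s),0\}$. Hence $U(t-r)-U(t-s)$ does not
increase with $t$, which means that $U$ is concave. It follows that
$U(t)=\int_0^t\chi(\tau)d\tau$ with a nonincreasing $\chi\ge0$. We call
$\chi$ the kernel of the clock.

\section{Motion in the external field}

Let us attach noise to a clock by the snake construction [16]. Given the
clock and moments $t_1<\dots<t_n$, let $\Lambda^{t_1}$ be a copy of
$\Lambda$. Let $\Lambda^{t_{j+1}}$ coincide with $\Lambda^{t_j}$ up to the
length $m(t_j,t_{j+1})$ and have fresh independent increments beyond it. Each
such resampling preserves the law of $\Lambda$. Two successive resamplings
are equivalent to a single one at the smaller length. By (C1) these
distributions are consistent, and Kolmogorov's extension theorem defines all
the $\Lambda^t$ jointly with the clock. We take $X_0$ independent of them.

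The point $\ell<H_t$ of the track present at the moment $t$ was laid at the
moment
\begin{equation}
\theta_t(\ell)=\inf\{s\le t:\ m(s,t)>\ell\},
\label{birth}
\end{equation}
and it is the field at that moment which acts on it. Accordingly, let $Y^t$
solve Eq.~(\ref{track}) on $[0,H_t]$ with $\theta=\theta_t$ and
$\Lambda=\Lambda^t$. The position of the particle is
\begin{equation}
X(t)=Y^t(H_t).
\label{particle}
\end{equation}
The clock and the noise do not depend on the field, and $X(t)$ involves the
field only at moments up to $t$.

For $s\le t$, (C1) and (C3) give $\theta_t=\theta_s$ on $[0,m(s,t))$. By
(T1), $Y^t=Y^s$ on $[0,m(s,t)]$: the surviving part of the track is never
altered. Therefore, almost surely,
\begin{equation}
X(t)-X(s)=\big[Y^t(H_t)-Y^t(m(s,t))\big]-\big[Y^s(H_s)-Y^s(m(s,t))\big].
\label{increment}
\end{equation}
Applying (T3) for a fixed clock and then Eq.~(\ref{means}), we find for
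$s\le t\le T$
\[
\E\big[1\wedge|X(t)-X(s)|\big]\le
2\omega_M(\varepsilon)+2U(t-s)/\varepsilon+2U(T)/M .
\]
Thus $X$ is continuous in probability.

The main step is to compare the points of the present track with the earlier
positions of the particle. Fix $t$ and put $\delta=t/n$, $s_i=i\delta$.
Divide $[0,H_t)$ into the intervals
\[
I_i=[m(s_i,t),m(s_{i+1},t)),\qquad
\rho_i=|I_i|=h(s_i,t)-h(s_{i+1},t),\qquad 0\le i<n .
\]
On $I_i$ we have $s_i\le\theta_t\le s_{i+1}$. By (C2), $\rho_i$ is
independent of $\mathcal F_{s_i}$. By (C3), $\max_i\rho_i\to0$ almost surely
as $n\to\infty$. We shall show that
\begin{equation}
R_n\equiv\E\sum_i\int_{I_i}1\wedge|Y^t(\ell)-X(s_i)|\,d\ell\ \longrightarrow\ 0 .
\label{Rn}
\end{equation}

Put $e_i=e(s_i,s_{i+1})$. If $\rho_i>0$, then (C1) forces
$m(s_i,t)=m(s_i,s_{i+1})=H_{s_i}-e_i$. For $\ell\in I_i$ we then have
\[
Y^t(\ell)-X(s_i)=\big[Y^t(\ell)-Y^t(m(s_i,t))\big]
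-\big[Y^{s_i}(H_{s_i})-Y^{s_i}(H_{s_i}-e_i)\big].
\]
If $H_t\le M$ and $\rho_i,e_i\le\varepsilon\le1$, each bracket involves two
lengths that do not exceed $M+1$ and differ by at most $\varepsilon$. By
(T3),
\begin{equation}
R_n\le2\omega_{M+1}(\varepsilon)U(t)+\E[H_t;H_t>M]
+\E\sum_i\rho_i\mathbf 1_{\{\rho_i>\varepsilon\}}
+\E\sum_i\rho_i\mathbf 1_{\{e_i>\varepsilon\}} .
\label{four}
\end{equation}
The third term tends to zero by dominated convergence, since
$\sum_i\rho_i=H_t$.

In the last term $\rho_i$ and $e_i$ are dependent, and we split the erased
piece into a young and an old part. Fix $\eta>0$ and put
$r_i=\max\{s_i-\eta,0\}$. Since $m(s_i,s_{i+1})\ge m(r_i,s_{i+1})$,
\[
e_i\le h(r_i,s_i)+o_i,\qquad o_i=m(r_i,s_i)-m(r_i,s_{i+1})\ge0 .
\]
The young part $h(r_i,s_i)$ is independent of $\rho_i$ and has mean at most
$U(\eta)$. Hence
\[
\E\sum_i\rho_i\mathbf 1_{\{h(r_i,s_i)>\varepsilon/2\}}\le2U(t)U(\eta)/\varepsilon .
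\]
The old part vanishes if $r_i=0$. Otherwise Eq.~(\ref{means}) gives
$\E o_i\le U(\eta+\delta)-U(\eta)\le\delta\chi(\eta)$. So
$\E\sum_io_i\le t\chi(\eta)$ for all $n$, and
\[
\sum_i\rho_i\mathbf 1_{\{o_i>\varepsilon/2\}}\le
\frac2\varepsilon\,\Big(\max_i\rho_i\Big)\sum_io_i\ \longrightarrow\ 0
\]
in probability. The left side is at most $H_t$, so its mean also tends to
zero. We now let $n\to\infty$, $\eta\to0$, $\varepsilon\to0$ and
$M\to\infty$ in Eq.~(\ref{four}), in this order. This proves
Eq.~(\ref{Rn}).

Let $g(x,\tau)$ be bounded and Lipschitz. For a fixed clock the distribution
of $X(s_i)$ depends only on $m(\cdot,s_i)$, which is independent of $\rho_i$.
Therefore
\[
\E\sum_i\rho_i\,g(X(s_i),s_i)=
\sum_i\big[U(t-s_i)-U(t-s_{i+1})\big]\,\E g(X(s_i),s_i).
\]
We pass to the limit, using Eq.~(\ref{Rn}) on the left and the continuity of
$X$ in probability on the right:
\begin{equation}
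\E\int_0^{H_t}g\big(Y^t(\ell),\theta_t(\ell)\big)\,d\ell
=\int_0^t d\tau\,\chi(t-\tau)\,\E g(X(\tau),\tau).
\label{key}
\end{equation}
Both sides are integrals of $g$ with respect to finite measures on
$\mathbb R^d\times[0,t]$. These measures must coincide, so Eq.~(\ref{key})
holds for all bounded Borel $g$.

Finally, (T2) for a fixed clock gives, after averaging over the clock,
\[
\E\varphi(X(t))=\E\varphi(X_0)+
\E\int_0^{H_t}(A_{\theta_t(\ell)}\varphi)(Y^t(\ell))\,d\ell .
\]
Inserting Eq.~(\ref{key}) with $g=A_\tau\varphi$, we arrive at the first
result.

\medskip\noindent
\textbf{Result A.} \emph{For every retraction clock with kernel $\chi$ and
every motion specified in Sec.~II, the distribution of the particle
(\ref{particle}) satisfies Eq.~(\ref{weak}) for all $t\ge0$. In particular,
Eq.~(\ref{inside}) holds exactly for every force that is Borel in time and
Lipschitz in space in the sense of Sec.~II.}
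\medskip

The force stands under the integral because the present position is the sum
of the steps which have survived. Each step was made in the field of its own
moment $\tau$, and $\chi(t-\tau)d\tau$ is the mean surviving length of the
steps made during $d\tau$.

\section{Admissible kernels}

Let us now find which kernels occur. Take any clock and put $d=1$, $a=1$,
$\Lambda=0$, $X_0=0$. Then $Y^t(\ell)=\ell$ and $X(t)=H_t$.
Equation~(\ref{key}) with $g=\lambda e^{-\lambda|x|}$ shows that
$\Theta_\lambda(t)=1-\E e^{-\lambda H_t}$ obeys
$\Theta_\lambda=\lambda\chi*(1-\Theta_\lambda)$, where $*$ is convolution in
time. With $\Phi=1/\hat\chi$ this means
\begin{equation}
\int_0^\infty e^{-zt}\,d\Theta_\lambda(t)=\frac{\lambda}{\lambda+\Phi(z)} .
\label{transform}
\end{equation}
The function $\Theta_\lambda\le1$ is nondecreasing, because for $u\le t$ we
have $H_t\ge h(t-u,t)$, and the latter has the law of $H_u$. Consequently
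\[
\frac{\lambda\Phi(z)}{\lambda+\Phi(z)}=\lambda[1-\Theta_\lambda(\infty)]
+\lambda\int_0^\infty(1-e^{-zt})\,d\Theta_\lambda(t)
\]
is a Bernstein function. So is its limit $\Phi$ as $\lambda\to\infty$. Since
$\chi$ is nonincreasing by Sec.~III, the kernel of every clock is admissible.

For the converse we fix an admissible $\chi$ and first build a clock in
discrete time, with step $1/N$. Define
$P(\zeta)=\sum_{n\ge1}p_n\zeta^n$ and $Q(\zeta)=\sum_{n\ge1}q_n\zeta^n$ by
\begin{equation}
1-P(\zeta)=\frac{\Phi(N(1-\zeta))}{\Phi(N)},\qquad
1-Q(\zeta)=\frac{\Phi^*(N(1-\zeta))}{\Phi^*(N)} .
\label{PQ}
\end{equation}
By Eq.~(\ref{bernstein}) both sequences are nonnegative, with sums at most
one. Any missing mass is assigned to $n=\infty$. Since $\Phi\Phi^*=z$, we
have $(1-P)(1-Q)=1-\zeta$, that is,
\begin{equation}
p_n+q_n=\delta_{n1}+\sum_{j=1}^{n-1}p_jq_{n-j}.
\label{factor}
\end{equation}

The discrete track is a stack $S_n\subset\{1,\dots,n\}$ of segments, labelled
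by their moments of birth, with $S_0$ empty. At the moment $n$ we examine the
segments of $S_{n-1}$ one after another, starting with the youngest. Segment
$i$ is removed with probability
\begin{equation}
\frac{q_{n-i}}{p_{n-i}+q_{n-i}},
\label{rule}
\end{equation}
as decided by an independent coin $\xi(i,n)$ (we set $0/0=1$). We stop at the
first segment that is kept, or when the stack is empty. Then segment $n$ is
put on top.

A segment is examined only after all younger ones have gone. Hence the part
of the stack born after a moment $j$ evolves by the same rule as the whole
stack and uses only the coins with $i>j$. It is a shifted copy of the whole
process, independent of $S_0,\dots,S_j$.

We claim that segment $i$ is examined at age $n$ with probability $p_n+q_n$.
By Eq.~(\ref{rule}) it is then examined and kept at that age with probability
$p_n$, and its lifetime equals $n$ with probability $q_n$. For $n=1$ the
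claim reads $p_1+q_1=1$. For $n\ge2$ the segment is examined at age $n$
exactly when, for a unique $j<n$, it was examined and kept at age $j$, and
the segment $i+j$ then placed on it has lifetime $n-j$. The first event
depends on coins tossed up to the moment $i+j$, and the second on later
coins. By induction the total probability is $\sum_jp_jq_{n-j}$, which is
$p_n+q_n$ by Eq.~(\ref{factor}).

Thus segment $j$ is placed directly on segment $i$ with probability
$p_{j-i}$. This event depends only on the coins $\xi(i',n')$ with
$i\le i'<n'\le j$, and these sets of coins are disjoint for consecutive
intervals $[i,j]$. The segments below a surviving segment never change. Hence
the top segments of $S_n$ are $n=i_0>i_1>\dots>i_k$ with probability
$\prod_{l=1}^kp_{i_{l-1}-i_l}$. In other words, the ages of the segments in
$S_n$ are distributed as the points $0=Z_0<Z_1<\dots$ of a renewal process
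with step distribution $p$ that lie in $[0,n)$.

We now give each segment the length $1/\Phi(N)$ and put
\begin{equation}
m_N(s,t)=\frac{\#\{i\in S_{Nt}:\ i\le Ns\}}{\Phi(N)} .
\label{mN}
\end{equation}
Here $s,t$ are dyadic and $N$ is a sufficiently large power of two. At such
moments (C1) and (C2) hold exactly. The process
$\sigma^N_\ell=Z_{\lfloor\ell\Phi(N)\rfloor}/N$ has independent increments,
and since $\Phi(N)\to\infty$,
\[
\E e^{-z\sigma^N_\ell}=
\left[1-\frac{\Phi\big(N(1-e^{-z/N})\big)}{\Phi(N)}\right]^{\lfloor\ell\Phi(N)\rfloor}
\longrightarrow e^{-\ell\Phi(z)} .
\]
So its finite-dimensional distributions converge, in $[0,\infty]$, to those
of $\sigma$. For fixed $t$ the event $h_N(t-u,t)>\ell$ corresponds to
$\sigma^N_\ell<u$. By Eq.~(\ref{potential}), for each $u$ we have
$\Prob(\sigma_\ell=u)=0$ for almost all $\ell$. For these $\ell$ the events
$\sigma_\ell<u$ and $J_u>\ell$ agree almost surely. It follows that, jointly
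for finitely many $s$,
\begin{equation}
m_N(s,t)\ \longrightarrow\ J_t-J_{t-s}\quad\text{in distribution}.
\label{limit}
\end{equation}

In particular, each of the countably many sequences $m_N(s,t)$ is tight.
Along a subsequence they converge jointly in distribution to a family
$m(s,t)$. Properties (C1) and (C2) at dyadic moments pass to the limit. By
Eqs.~(\ref{limit}) and (\ref{potential}), the mean of $m(s,t)$ is the
continuous function $\mu(s,t)=U(t)-U(t-s)$. By (C1), both $m(s,t)$ and
$m(s',t')$ are at least $m(s\wedge s',\max\{t,t'\})$, so that
\[
\E|m(s,t)-m(s',t')|\le\mu(s,t)+\mu(s',t')-2\mu(s\wedge s',\max\{t,t'\}).
\]
Hence $m$ extends by continuity in $L^1$ to all real $0\le s\le t$, and the
extension retains (C1) and (C2). For each $t$ the process $m(\cdot,t)$ has
the finite-dimensional distributions of the continuous nondecreasing process
$s\mapsto J_t-J_{t-s}$. It therefore has a version satisfying (C3). We have
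obtained a clock with kernel $\chi$. Together with Result~A and the
uniqueness shown in Sec.~II, this gives the second result.

\medskip\noindent
\textbf{Result B.} \emph{A function $\chi$ is the kernel of a retraction
clock if and only if it is admissible in the sense of
Eq.~(\ref{admissible}). For every such kernel, $D>0$, and every bounded force
covered by Result~A, the unique solution of Eq.~(\ref{inside}) with initial
distribution $f_0$ is the distribution of the particle (\ref{particle}). One
and the same clock serves for all forces.}

\section{Subdiffusion}

Let us consider the fractional kernel $\chi(t)=t^{\alpha-1}/\Gamma(\alpha)$,
$0<\alpha<1$. In general a clock may erase a piece of positive length at
once, and then the particle jumps. We show that this does not happen for the
clock just constructed. Now $\Phi=z^\alpha$, and Eq.~(\ref{PQ}) gives
$1-P=(1-\zeta)^\alpha$ and $1-Q=(1-\zeta)^{1-\alpha}$ for all $N$. The
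coefficients $p_n$ and $q_n$ are positive and of order $n^{-1-\alpha}$ and
$n^{\alpha-2}$, respectively. Thus
\begin{equation}
q_n/p_n\le Cn^{2\alpha-1}.
\label{odds}
\end{equation}
Below, $C$ may depend on $\alpha$, on a horizon $T$ and on an integer
$k\ge1$, but not on $N$.

If $u_i$ is the probability of a renewal at $i$ for a process started at
zero, the number $V$ of renewals in $[0,n)$ satisfies
\begin{equation}
\E V^k\le k!\sum_{0\le i_1\le\dots\le i_k<n}
u_{i_1}u_{i_2-i_1}\cdots u_{i_k-i_{k-1}}\le k!\,(\E V)^k .
\label{renewal}
\end{equation}
From the generating functions $1/(1-P)$ and $1/(1-Q)$ we have
$\E V\le Cn^\alpha$ for the steps $p$ and $\E V\le Cn^{1-\alpha}$ for the
steps $q$.

Take dyadic $s<t\le T$ and put $j=Ns$, $n=N(t-s)$. By Eq.~(\ref{renewal}),
the number of segments of $S_{j+n}$ born after $j$ has $k$-th moment at most
$Cn^{k\alpha}$. The same holds for the number of segments of $S_j$ born after
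$j-n$. It remains to count the old segments, born not later than $j-n$, which
are removed during $(j,j+n]$.

An old segment can be examined only at a moment when all segments born after
$j$ have been removed. The first such moment is $j+1$, and each subsequent
one is the moment of removal of the segment born at the preceding one. These
moments form a renewal process with steps $q$. Their number $V$ in $(j,j+n]$
is independent of $S_j$ and of the coins of the old segments. An old segment
is examined at an age between $n$ and $NT$. By Eq.~(\ref{odds}) it is then
removed with probability at most $\gamma/(1+\gamma)$, where
\[
\gamma=C\max\{n^{2\alpha-1},(NT)^{2\alpha-1}\}.
\]
Each examination uses a fresh coin, and each series of examinations ends at
the first segment kept. For given $V$, the number of old segments removed is
therefore stochastically dominated by a sum of $V$ independent geometric
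variables of mean $\gamma$. The $l$-th factorial moment of this sum is
$V(V+1)\cdots(V+l-1)\gamma^l\le l!\,(V\gamma)^l$. By Eq.~(\ref{renewal}) its
$k$-th moment, averaged over $V$, is at most $C[1+(n^{1-\alpha}\gamma)^k]$.

We divide these counts by $\Phi(N)=N^\alpha$ and note that
$n^{1-\alpha}\gamma/N^\alpha\le C\max\{(t-s)^\alpha,(t-s)^{1-\alpha}\}$.
Fatou's lemma, applied first as $N\to\infty$ and then to dyadic
approximations of $s$ and $t$, gives for all $0\le s\le t\le T$
\begin{equation}
\E\,[h(s,t)+e(s,t)]^k\le C(t-s)^{k\beta},\qquad \beta=\min\{\alpha,1-\alpha\}.
\label{moments}
\end{equation}

For Brownian noise and a bounded force, Eq.~(\ref{increment}) bounds the
$2k$-th moment of $X(t)-X(s)$ for a fixed clock by a constant times
$h^k+h^{2k}+e^k+e^{2k}$. Hence $\E|X(t)-X(s)|^{2k}=O((t-s)^{k\beta})$ for
every $k$, and Kolmogorov's continuity criterion applies. For the continuous
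version of $X$, Eq.~(\ref{Rn}) implies $Y^t(\ell)=X(\theta_t(\ell))$ for
almost all $\ell<H_t$. The map $\theta_t$ carries $d\ell$ to the Stieltjes
measure $m(d\tau,t)$. Equation~(\ref{track}) thus becomes a Langevin
equation, valid almost surely for each $t$:
\begin{equation}
X(t)=X_0+b\int_0^tF(X(\tau),\tau)\,m(d\tau,t)+\Lambda^t(H_t).
\label{langevin}
\end{equation}
Here the force is taken at the actual position of the particle and at the
actual time, as required in [9].

No other clock with the same kernel has a larger exponent in
Eq.~(\ref{moments}). Suppose that the bound holds for all $k$ and $T$ with
$\beta'$ in place of $\beta$. The case $k=1$ gives $\beta'\le\alpha$. Next
put $o=m(1,2)-m(1,2+\delta)$. By Eq.~(\ref{means}),
$\E o\sim\delta[\chi(1)-\chi(2)]$ as $\delta\to0$. By (C1),
$o\le e(2,2+\delta)$, and $o>0$ implies $h(1,2+\delta)=h(2,2+\delta)$.
According to Eq.~(\ref{transform}), $H_u$ is distributed as $u^\alpha H_1$,
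where $H_1$ has the Mittag-Leffler distribution, with a bounded density and
finite moments. For $0<\alpha'<\alpha$ we obtain
\[
\Prob(o>0)\le\Prob(H_{1+\delta}\le\delta^{\alpha'})
+\Prob(H_\delta>\delta^{\alpha'})=O(\delta^{\alpha'}).
\]
H\"older's inequality gives $\delta=O(\delta^{\beta'+\alpha'(1-1/k)})$ for
all $k$, and so $\beta'\le1-\alpha$.

\medskip\noindent
\textbf{Result C.} \emph{Let $0<\alpha<1$, $D>0$, and let $F$ be a bounded
force covered by Result~A. The solution of the fractional Fokker-Planck
equation with $F(x,t)$ under the fractional derivative is the distribution of
a process that satisfies Eq.~(\ref{langevin}) and has continuous
trajectories. They are locally H\"older continuous of every order below
$\frac12\min\{\alpha,1-\alpha\}$. The exponent $\beta$ in
Eq.~(\ref{moments}) is the largest possible for a clock with this kernel.}
\medskip

Retraction and trapping can be distinguished by observation. In a homogeneous
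field Eq.~(\ref{key}) gives the mean displacement
$b\int_0^t\chi(t-\tau)F(\tau)d\tau$, so the particle recoils after a pulse.
For $F=F_0\cos\Omega t$ and the fractional kernel the displacement approaches
$bF_0\Omega^{-\alpha}\cos(\Omega t-\pi\alpha/2)$. Equation~(\ref{outside})
gives instead $b\int_0^t\chi(\tau)F(\tau)d\tau$, whose oscillations die out
[5].

The model also predicts two-time quantities, which Eq.~(\ref{inside}) alone
does not determine. Without a field, the two brackets in
Eq.~(\ref{increment}) are independent Gaussian vectors for a fixed clock.
Equation~(\ref{means}) then gives, for every clock,
\begin{equation}
\E|X(t)-X(s)|^2=2dD\,[\,2U(t-s)-U(t)+U(s)\,].
\label{msd}
\end{equation}
If $\chi(\infty)=0$ and $s\to\infty$ at a fixed lag, this tends to
$4dD\,U(t-s)$. The CTRW value $2dD[U(t)-U(s)]$ tends to zero.

\section{Stop-move collisions}

Let us finally consider a class of clocks that needs no limiting procedure.
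The track grows at unit rate. At the moments $u$ of a Poisson process of rate
$\nu$, all that remains of the track laid during $(u-L_u,u]$ is erased. The
depths $L_u$ are independent copies of a variable $L\in(0,\infty]$. Between
these collisions the particle follows its ordinary equation of motion in the
current field. The case $L=\infty$ is stochastic resetting [22].

Here $m(s,t)$ is the Lebesgue measure of the set of moments in $[0,s]$ not
erased by the moment $t$. Collisions after $s$ remove only a final part of
$[0,s]$, which gives (C1). The survival of moments after $s$ depends only on
collisions after $s$, which gives (C2), and (C3) is immediate. The kernel is
the probability that a given moment survives for a time $t$:
\begin{equation}
\chi(t)=\exp\Big[-\nu\int_0^t\Prob(L>u)\,du\Big].
\label{cutout}
\end{equation}
By Result~B, $\Phi=1/\hat\chi$ is a Bernstein function, in agreement with
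[19]. Since $\chi(t)=1-\nu t+o(t)$, we have $\Phi(z)-z\to\nu$ as
$z\to\infty$. Equation~(\ref{bernstein}) then takes the form
\begin{equation}
\Phi(z)=z+\nu[1-\hat\psi(z)],
\label{stopmove}
\end{equation}
where $\psi$ is a probability distribution on $(0,\infty]$. This is the
function that appears in [4] for stop-move collisions with the waiting time
distribution $\psi$.

Conversely, let $\nu$ and $\psi$ be given and define $\chi$ by
Eq.~(\ref{stopmove}). By Result~B a clock exists exactly when this $\chi$ is
nonincreasing. That is the case for every mixture $\psi$ of exponential
distributions, including mixtures with infinite mean, because $\Phi$ is then
a complete Bernstein function.

Take the phase point $(x,v)$ of a particle of unit mass as the state, with
$a=(v,F(x,t))$ and $\Lambda=0$. Equation~(\ref{weak}) reads
$f-f_0=\chi*(A^\dagger f)$. Inverting the convolution by means of
Eq.~(\ref{stopmove}), we find, in the weak sense,
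\begin{equation}
\frac{\partial f}{\partial t}+v\cdot\nabla_xf+F(x,t)\cdot\nabla_vf
=-\nu f(x,v,t)+\nu\int\psi(du)\,f(x,v,t-u),
\label{kinetic}
\end{equation}
where $f=f_0$ at all negative times, including $-\infty$. This is the
stop-move kinetic equation of [4] with a constant history. In [4] the
function $f$ counts only the flying particles. Here it is the normalized
distribution of one particle, and no assumption on its velocity dependence is
made.

\section{Conclusions}

The diffusion equation with a time-dependent field under the memory integral
is the exact equation for a particle that retracts along its own track. The
derivation requires no expansion in the field and no closure, and it covers
the multiplicative two-time master equation and the stop-move kinetic
equation as well. The possible kernels are precisely those of
Eq.~(\ref{admissible}). For the fractional equation of every order there is a
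causal process with continuous trajectories, driven by the force in real
time. In this sense the question raised in [9] has a positive answer.

For trapping, Eq.~(\ref{outside}) remains the correct equation. The position
of the force thus reflects the mechanism of the memory, and the periodic
response and Eq.~(\ref{msd}) can be used to tell the two mechanisms apart.

The necessity in Result~B refers to retraction clocks. A walker that may also
return to erased positions, as in [15], lies outside this class. The clock of
Sec.~V is a limit along a subsequence, and we have not shown that the limit
is unique; all statements above hold for every such limit. Equations with
different kernels for the mobility and the diffusion have not been considered
here.

\end{document}
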